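\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\ind}{\boldsymbol{1}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Skorokhod Embeddings with Least Supremum\\ for Markov Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a c\`adl\`ag strong Markov process with any initial law, and let $f$ be
a Borel function on its state space. We show that whenever a sequence of laws can
be embedded in $X$, there is an embedding which stochastically minimises the
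running supremum of $f(X)$ at all of its stopping times, and we give a formula for
the minimal laws. For Brownian motion with arbitrary initial and target laws we
then find a necessary and sufficient condition for one embedding to be optimal for
both the maximum and the minimum. The theorem of Perkins and of Cox and Hobson is
the case of a deterministic start. Applications are given to diffusions and to
$H^p$-embeddings.
\end{abstract}

\section{Introduction}

Given a process $X$ and a probability measure $\mu$ on its state space, a
Skorokhod embedding of $\mu$ is a finite stopping time $T$ with $X_T\sim\mu$. For
Markov processes the question of existence goes back to Rost \cite{Rost}. There
are usually many embeddings, and one may ask for the one which keeps the stopped
path as small as possible.

For Brownian motion started at a point, and a target centred at that point,
Perkins \cite{Perkins} found an embedding whose maximum is stochastically
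smallest and whose minimum is stochastically largest. Cox and Hobson \cite{CH}
proved the same for every target law, and transferred the result to
one-dimensional diffusions. With a random start less is known. Hobson and Pedersen
\cite{HP} minimised the law of the maximum for initial and target laws in convex
order, and observed that the two extrema cannot always be optimised together.
Beiglb\"ock, Cox and Huesmann \cite[Theorem 2.13]{BCH2} extended their solution to
several marginals in convex order with finite variance, and noted that their
methods carry over to sufficiently regular Markov processes, such as Brownian
motion in $\R^d$. For two laws in convex order with finite variance, Grass
\cite{Grass} constructed an embedding which is optimal for the maximum and,
subject to this, for the minimum.

Our first aim is to show that the existence of a least supremum needs none of
these hypotheses. Theorem~\ref{thm:main} applies to any c\`adl\`ag strong Markov
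process, any Borel function of it, any initial law and any number of target laws,
provided only that some embedding exists. The process may jump, it need not be
Feller, and nothing is assumed about moments, recurrence or transience. The
theorem also identifies the optimal laws. The embedding is randomised and is
obtained by compactness; unlike that of \cite{CH}, it is not given in closed form.

Our second aim is to decide exactly when the two-sided property of the Perkins
embedding survives a random start. Theorem~\ref{thm:bm} does this for all pairs of
initial and target laws on $\R$. The bounds of \cite{CH} keep their form, and each
is always attained. They are attained together if and only if a simple condition
holds on the sign changes of the difference of the two laws. In that case a single
embedding minimises the supremum of every Borel function of the path.

Section~\ref{sec:markov} treats Markov processes and Section~\ref{sec:bm} Brownian
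motion. In Section~\ref{sec:diff} we pass to diffusions, and in
Section~\ref{sec:hp} we characterise the pairs of laws which admit a Brownian
$H^p$-embedding.

\section{An embedding of general target measures in a Markov process}
\label{sec:markov}

Let $X$ be a time-homogeneous strong Markov process with c\`adl\`ag paths in a
Polish space $E$, given by a Borel family of laws $\Prob^x$ with
$\Prob^x(X_0=x)=1$. Filtrations satisfy the usual conditions, and stopping times
may use independent uniform random variables known at time zero. We write $\mu(g)$
for $\int g\,d\mu$, and say that a set \emph{carries} a measure if its complement
is null. For the general theory of processes we refer to \cite{DM}.

Fix a Borel function $f:E\to\R$ and put
\[
R_t=\sup_{s\le t}f(X_s),\qquad D_r=\{f\le r\},\qquad r\in(-\infty,\infty].
\]
Let $\A=(A_1,\dots,A_k)$ be a finite sequence of Borel sets. Define $V_t(r,\A)$ to
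be the indicator of the event that there are finite times
$t\le t_1\le\dots\le t_k$ with
\[
X_{t_1}\in A_1,\ \dots,\ X_{t_k}\in A_k\quad\text{and}\quad R_{t_k}\le r .
\]
This is non-increasing in $t$, and we let $V_\infty$ be its limit. Set
\[
h_{r,\A}(x)=\E^x V_0(r,\A),
\]
the probability of visiting the sets in order before leaving $D_r$. By the debut
and projection theorems these objects are universally measurable. Note that
$h_{r,\A}$ vanishes off $D_r$, that $h_{r,(E)}=\ind_{D_r}$, and that
$h_{\infty,(A)}$ is the probability of ever visiting $A$.

Let $\mu_0,\dots,\mu_n$ be probability measures on $E$ and let $X_0\sim\mu_0$. An
\emph{embedding} is a family of finite stopping times $0=T_0\le T_1\le\dots\le T_n$
with $X_{T_i}\sim\mu_i$. For $1\le i\le n$ and $r\in\R$ define
\begin{equation}\label{eq:e}
e_i(r)=\mu_i(D_r^c)+\sup_{A_1,\dots,A_i}\ \sum_{j=1}^i
(\mu_j-\mu_{j-1})\big(h_{r,(A_j,\dots,A_i)}\big),
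\end{equation}
where the supremum is over Borel sets.

\begin{thm}\label{thm:main}
\begin{enumerate}
\item Every embedding satisfies
\begin{equation}\label{eq:bound}
\Prob(R_{T_i}>r)\ge e_i(r),\qquad 1\le i\le n,\quad r\in\R .
\end{equation}
\item If an embedding exists, then there is one for which equality holds in
\eqref{eq:bound} for all $i$ and all $r$. Moreover the supremum in \eqref{eq:e} is
attained.
\end{enumerate}
\end{thm}

\begin{rem}
The optimal $T_i$ will be constructed from $\mu_0,\dots,\mu_i$ alone, so the
theorem holds also for an infinite sequence of targets. The existence of an
embedding is used only through the inequalities
$\mu_i(h_{\infty,(A)})\le\mu_{i-1}(h_{\infty,(A)})$, which are a form of Rost's
criterion.
\end{rem}

\begin{rem}
It helps to picture a target as a collection of holes to be filled. In Rost's
filling scheme \cite{Rost}, mass never passes a hole which is left unfilled. We
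shall see that this property gives optimality at a single level $r$, and that it
can be achieved at one level without losing optimality at lower ones.
\end{rem}

For a stopping time $T$ let
\[
\nu_T^r=\Prob(X_T\in\cdot\,,\ T<\infty,\ R_T\le r).
\]
The strong Markov property gives
\begin{equation}\label{eq:smp}
\E[V_T(r,\A);\,T<\infty]=\nu_T^r(h_{r,\A}).
\end{equation}
Write $A\A$ for $(A,A_1,\dots,A_k)$. When $h=h_{r,\A}$ we abbreviate $h_{r,A\A}$
to $h^A$. Then $h^A\le h$, with equality on $A$. The first part of the theorem
rests on the following identity.

\begin{lem}\label{lem:id}
Let $\sigma\le T$ be stopping times with $\sigma$ finite, and let $\mu$ be a
probability measure with $\nu_T^\infty\le\mu$. For $h=h_{r,\A}$ and any Borel set
$A$,
\begin{equation}\label{eq:id}
\nu_T^r(h)=\nu_\sigma^r(h^A)+\mu(h-h^A)-\delta_1-\delta_2,
\end{equation}
where
\[
\delta_1=\E\big[V_\sigma(r,A\A)-V_T(r,A\A)\ind_{\{T<\infty\}}\big]\ge0,\qquad
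\delta_2=(\mu-\nu_T^r)(h-h^A)\ge0 .
\]
Both $\delta_1$ and $\delta_2$ vanish if $A$ carries $\mu-\nu_T^r$ and, almost
surely, there is no $t\in[\sigma,T)$ with $X_t\in A$ and $R_t\le r$.
\end{lem}

\begin{proof}
By \eqref{eq:smp}, $\nu_\sigma^r(h^A)-\delta_1=\nu_T^r(h^A)$, and clearly
$\mu(h-h^A)-\delta_2=\nu_T^r(h-h^A)$. Adding gives \eqref{eq:id}. The signs follow
from the monotonicity of $V$ and from $h^A\le h$. Under the last hypothesis, any
sequence of visits counted by $V_\sigma(r,A\A)$ begins at or after $T$, so
$\delta_1=0$. Since $h=h^A$ on $A$, also $\delta_2=0$.
\end{proof}

For the second part we take the targets one at a time, and so we must allow the
supremum a head start. In the next three lemmas $X_0\sim\lambda$, the target is
$\mu$, and
\[
R_t=L\vee\sup_{s\le t}f(X_s),
\]
where $L\in[-\infty,\infty]$ is known at time zero and $X$ has law $\Prob^{X_0}$
given $(L,X_0)$. The objects $V$ and $\nu$ refer to this $R$, while the functions
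$h_{r,\A}$ are unchanged. Equation \eqref{eq:smp} and Lemma~\ref{lem:id} remain
valid.

We identify two stopping times, with values in $[0,\infty]$, if they have the same
joint law with $(L,X)$. Each can be realised with a single uniform variable, so
further independent randomisation is always available. We use two known results.

\begin{itemize}
\item (Baxter and Chacon \cite{BC}; see also \cite{Meyer}.) The set of stopping
times is compact and metrisable in the weakest topology which makes
$T\mapsto\E W_T$ continuous for every bounded process $W$ that is measurable with
respect to $(L,X)$ and has continuous paths on $[0,\infty]$.
\item (Kellerer \cite{Kellerer}; see also \cite{HS}.) Let $P$ and $Q$ be
probability measures on Polish spaces $\Omega$ and $E$. If an analytic set
$M\subset\Omega\times E$ is null for every coupling of $P$ and $Q$, then
$M\subset(N\times E)\cup(\Omega\times N')$ for some Borel sets with
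$P(N)=Q(N')=0$.
\end{itemize}

Let $\K=\{T:\nu_T^\infty\le\mu\}$. This set contains $T\equiv\infty$, and its
finite elements are the embeddings of $\mu$. In the next lemma, domination by
$\mu$ takes the place of any regularity of $X$ or $f$.

\begin{lem}\label{lem:compact}
The set $\K$ is compact. For each $r$ and $\A$, the map $T\mapsto\E V_T(r,\A)$ is
upper semicontinuous on $\K$, and the set
$\{T\in\K:R_T\le r\text{ a.s.\ on }\{T<\infty\}\}$ is closed.
\end{lem}

\begin{proof}
Let $\chi_k$ equal $1$ on $[0,k]$ and $0$ on $[k+1,\infty]$, and be linear in
between. For bounded continuous $\varphi\ge0$ on $E$, the process
$\varphi^\eps_t=\eps^{-1}\int_t^{t+\eps}\varphi(X_s)\,ds$ is bounded and
continuous. For $T\in\K$ the strong Markov property gives
\begin{equation}\label{eq:unif}
\E\big[\chi_k(T)\,|\varphi^\eps_T-\varphi(X_T)|\big]\le
\eta(\eps):=\int\E^x|\varphi^\eps_0-\varphi(x)|\,\mu(dx),
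\end{equation}
and $\eta(\eps)\to0$ as $\eps\downarrow0$ by right-continuity. Hence
$\E[\chi_k(T)\varphi^\eps_T]\le\mu(\varphi)+\eta(\eps)$ on $\K$, and so on its
closure. Letting $\eps\downarrow0$ and then $k\to\infty$ gives
$\nu_T^\infty(\varphi)\le\mu(\varphi)$ there. Thus $\K$ is closed.

Let $h=h_{r,\A}$. We can approximate $h$ in $L^1(\mu)$ by such functions
$\varphi$, and $\E[\chi_k(T)|h-\varphi|(X_T)]\le\mu(|h-\varphi|)$ on $\K$.
Together with \eqref{eq:unif}, this shows that for every bounded continuous
process $W$ the map
\begin{equation}\label{eq:map}
T\mapsto\E[\chi_k(T)h(X_T)W_T]
\end{equation}
is a uniform limit on $\K$ of continuous maps. Now let $H=\inf\{t:f(X_t)>r\}$ and
$W_t=\ind_{\{L\le r,\ t\le H\}}$. This $W$ is a decreasing limit of bounded
continuous processes, so for it \eqref{eq:map} is upper semicontinuous. We have
$R_t\le r$ if and only if $W_t=1$ and $X_t\in D_r$. As $h$ vanishes off $D_r$, the
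strong Markov property identifies \eqref{eq:map} with $\E[\chi_k(T)V_T]$, where
$V=V(r,\A)$. Since $V$ is non-increasing,
\[
\E V_T=\inf_k\ \E\big[\chi_k(T)V_T+(1-\chi_k(T))V_k\big],
\]
which is therefore upper semicontinuous. Finally, $R_T\le r$ a.s.\ on
$\{T<\infty\}$ if and only if $\E[\chi_k(T)V_T(r,(E))]\ge\E\chi_k(T)$ for all $k$,
and this is a closed condition.
\end{proof}

Next we obtain the filling property within a prescribed class of stopping times.
The use of Kellerer's theorem to remove a null set follows an idea of \cite{BCH1}.

\begin{lem}\label{lem:fill}
Let $r\in(-\infty,\infty]$ and let $\C\subset\K$ be non-empty and closed. Suppose
that $\sigma\wedge T\in\C$ whenever $T\in\C$, $\sigma\wedge T\in\K$ and
$R_\sigma\le r$ a.s.\ on $\{\sigma<\infty\}$. Then there are $T\in\C$ and a Borel
set $A$ carrying $\mu-\nu_T^\infty$ such that, almost surely, there is no $t<T$
with $X_t\in A$ and $R_t\le r$.
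\end{lem}

\begin{proof}
Choose $T\in\C$ to maximise $\E\exp(-T)$, and put $\rho=\mu-\nu_T^\infty$. If
$\rho=0$, take $A=\emptyset$. Otherwise let $\Omega$ be the Polish space of values
of $(L,X,U)$, where $U$ is the uniform variable used by $T$. The set
\[
O=\{(\omega,t):t<T(\omega),\ R_t(\omega)\le r\}
\]
is optional, and after a change on an evanescent set it is Borel. Then
$M=\{(\omega,X_t(\omega)):(\omega,t)\in O\}$ is analytic. By Kellerer's theorem it
suffices to show that $M$ is null for every coupling $\pi$ of $\Prob$ and
$\rho/\rho(E)$, for we may then take $A=E\setminus N'$.

Suppose that $\pi(M)>0$. By measurable selection choose, for $(\omega,x)\in M$, a
time $t=t(\omega,x)$ with $(\omega,t)\in O$ and $X_t(\omega)=x$. Let $\pi'$ be the
image of $\rho(E)\pi|_M$ under $(\omega,x)\mapsto(\omega,t(\omega,x))$. This is a
non-zero measure carried by $O$. Its first marginal is at most $\Prob$, and its
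image under $(\omega,t)\mapsto X_t(\omega)$ is at most $\rho$. By dual optional
projection there is an adapted, right-continuous, increasing process $a$, with
$a_{0-}=0$, such that $\E\int W\,da=\int W\,d\pi'$ for all optional $W\ge0$.

Let $\xi$ be an independent standard exponential variable and let
$\sigma=\inf\{t:a_t\ge\xi\}$. Then $\Prob(\sigma<\infty)>0$, and for optional
$W\ge0$,
\[
\E[W_\sigma;\,\sigma<\infty]=\E\int W_t\,d\big(1-\exp(-a_t)\big)\le\int W\,d\pi'.
\]
It follows that $\sigma<T$ and $R_\sigma\le r$ a.s.\ on $\{\sigma<\infty\}$, and
that $\nu_\sigma^\infty\le\rho$. Thus
$\nu^\infty_{\sigma\wedge T}\le\rho+\nu_T^\infty=\mu$, and so
$\sigma\wedge T\in\C$. This contradicts the choice of $T$.
\end{proof}

\begin{lem}\label{lem:step}
Suppose that $\mu(h_{\infty,(A)})\le\lambda(h_{\infty,(A)})$ for all Borel $A$.
Then there is a finite stopping time $T$ with $X_T\sim\mu$ such that, for all
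$r\in\R$ and all $h=h_{r,\A}$,
\begin{equation}\label{eq:step}
\nu_T^r(h)=\min_A\big\{\nu_0^r(h^A)+\mu(h-h^A)\big\}.
\end{equation}
The minimising set may be taken inside any given Borel set which carries $\mu$.
\end{lem}

\begin{proof}
Let $m(r,\A)$ be the infimum over $A$ of the expression in braces. By
Lemma~\ref{lem:id},
\begin{equation}\label{eq:upper}
\nu_T^r(h_{r,\A})\le m(r,\A)\qquad\text{for all }T\in\K .
\end{equation}
Define
\[
\K_r=\{T\in\K:\E V_T(r,\A)\ge m(r,\A)\text{ for all }\A\}.
\]
These sets are closed by Lemma~\ref{lem:compact}. Since $V$ is non-increasing, an
element of $\K$ which is smaller than an element of $\K_r$ also lies in $\K_r$.

We show by induction on $k$ that $\K_{r_1}\cap\dots\cap\K_{r_k}\ne\emptyset$
whenever $r_1<\dots<r_k$. Write $r=r_k$ and
\[
\C=\{T\in\K\cap\K_{r_1}\cap\dots\cap\K_{r_{k-1}}:
R_T\le r\text{ a.s.\ on }\{T<\infty\}\}.
\]
To see that $\C$ is non-empty, take $T$ in
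$\K\cap\K_{r_1}\cap\dots\cap\K_{r_{k-1}}$ and redefine it to be $\infty$ on
$\{R_T>r\}$. For $j<k$ this does not alter $V_T(r_j,\A)$, which is zero on that
event both before and after the change. The set $\C$ is closed by
Lemma~\ref{lem:compact}, and it has the stability property required in
Lemma~\ref{lem:fill}. Let $T$ and $A$ be given by that lemma. As
$\nu_T^r=\nu_T^\infty$, Lemma~\ref{lem:id} applies with $\sigma=0$ and
$\delta_1=\delta_2=0$. So for every $h=h_{r,\A}$,
\[
\E V_T(r,\A)\ge\nu_T^r(h)=\nu_0^r(h^A)+\mu(h-h^A)\ge m(r,\A).
\]
Hence $T\in\K_r$, which completes the induction. Comparison with \eqref{eq:upper}
shows that $A$ attains the infimum $m(r,\A)$. So does its intersection with any
Borel set carrying $\mu$, because this intersection also satisfies the conclusion
of Lemma~\ref{lem:fill}.

By compactness, $\bigcap_{r\in\R}\K_r$ is non-empty. Apply Lemma~\ref{lem:fill} to
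this set with $r=\infty$, obtaining $T$ and $A$. Lemma~\ref{lem:id} with
$r=\infty$ and $\A=(E)$ gives
\[
\Prob(T<\infty)=\lambda(h_{\infty,(A)})+\mu(1-h_{\infty,(A)})\ge1 .
\]
Thus $T$ is finite and $X_T\sim\mu$. Now \eqref{eq:smp} gives
$\nu_T^r(h_{r,\A})=\E V_T(r,\A)\ge m(r,\A)$ for all $r\in\R$, and with
\eqref{eq:upper} this is \eqref{eq:step}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $i$, $r$ and Borel sets $A_1,\dots,A_i$. Put $g_i=\ind_{D_r}$ and
$g_{j-1}=h_{r,(A_j,\dots,A_i)}$ for $1\le j\le i$, so that $g_{j-1}=g_j^{A_j}$.
For any embedding, Lemma~\ref{lem:id} gives
\begin{equation}\label{eq:chain}
\nu^r_{T_j}(g_j)\le\nu^r_{T_{j-1}}(g_{j-1})+\mu_j(g_j-g_{j-1}),\qquad 1\le j\le i.
\end{equation}
Since $\nu_0^r(g_0)=\mu_0(g_0)$, summation yields
\begin{equation}\label{eq:sum}
\Prob(R_{T_i}\le r)\le\mu_i(D_r)-\sum_{j=1}^i(\mu_j-\mu_{j-1})(g_{j-1}).
\end{equation}
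This proves the first part.

If an embedding exists, then \eqref{eq:smp} and the monotonicity of $V$ show that
$\mu_j(h_{\infty,(A)})\le\mu_{j-1}(h_{\infty,(A)})$ for all $j$ and $A$. We build
a new embedding recursively. Given $T_{j-1}$, apply Lemma~\ref{lem:step}, with a
fresh uniform variable, to the process $X_{T_{j-1}+\cdot}$, the head start
$L=R_{T_{j-1}}$ and the target $\mu_j$. Let $T_j-T_{j-1}$ be the resulting
stopping time. For given $i$ and $r$, \eqref{eq:step} lets us choose
$A_i,A_{i-1},\dots,A_1$ in turn so that equality holds in \eqref{eq:chain} for
every $j$. Then equality holds in \eqref{eq:sum}, and the second part follows.
\end{proof}

\section{The maximum and the minimum of Brownian motion}\label{sec:bm}

Let $B$ be a one-dimensional Brownian motion with $B_0\sim\lambda$, and let $\mu$
be a single target law. Both laws are arbitrary. An embedding always exists, for
instance the hitting time of an independent point with law $\mu$. Write
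\[
S_t=\sup_{s\le t}B_s,\qquad J_t=-\inf_{s\le t}B_s,\qquad K_t=[-J_t,S_t],
\]
and let $H_x$ be the hitting time of $x$. We shall often use the fact that,
started at $x$, the process immediately enters both sides of $x$.

With $F_\lambda$ and $F_\mu$ the distribution functions, define
\[
c(x)=\int_0^x\big(F_\lambda(y)-F_\mu(y)\big)\,dy .
\]
For $\lambda=\delta_0$ this is the function used in \cite{CH}. If $g$ is Lipschitz
and $g'$ has compact support, integration by parts gives
\begin{equation}\label{eq:parts}
(\mu-\lambda)(g)=\int g'(x)c'(x)\,dx .
\end{equation}
For $b\in\R$ put
\begin{align*}
\mu_+(b)&=\mu([b,\infty))+\sup_{y<b}\frac{c(y)-c(b)}{b-y},\\
\mu_-(b)&=\mu((-\infty,-b])+\sup_{x>-b}\frac{c(x)-c(-b)}{x+b}.
\end{align*}
Both suprema are non-negative, since $c'$ tends to $0$ at $\pm\infty$.

Let $Z$ be the closed, possibly empty, set on which $c$ attains its supremum. By a
\emph{component} we mean a connected component of $\R\setminus Z$. For laws in
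convex order these are the usual irreducible components \cite{Cox,BJ}. Let
$\bar\lambda=(\lambda-\mu)^+$ and $\bar\mu=(\mu-\lambda)^+$. For a component $I$
with $\bar\lambda(I)>0$, let $\alpha_I\le\beta_I$ be the infimum and supremum of
the support of $\bar\lambda|_I$. The relevant condition is
\begin{equation}\label{eq:disp}
\bar\mu\big((\alpha_I,\beta_I)\big)=0\quad
\text{for every component $I$ with $\bar\lambda(I)>0$.}
\end{equation}
Thus $\lambda-\mu$ must not show the sign pattern $+,-,+$ within a component. This
is a componentwise form of the dispersion assumption, which Hobson and Klimmek
\cite{HK} introduced for a different problem.

\begin{thm}\label{thm:bm}
\begin{enumerate}
\item Every embedding $T$ satisfies
\[
\Prob(S_T\ge b)\ge\mu_+(b),\qquad\Prob(J_T\ge b)\ge\mu_-(b),\qquad b\in\R .
\]
There is an embedding which attains the first bound for all $b$, and one which
attains the second for all $b$.
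\item The following are equivalent:
\begin{enumerate}
\item[(i)] one embedding attains both bounds for all $b$;
\item[(ii)] one embedding stochastically minimises $\sup_{t\le T}f(B_t)$ for every
Borel function $f$;
\item[(iii)] condition \eqref{eq:disp} holds.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{rem}
If $\lambda=\delta_0$ then $\alpha_I=\beta_I=0$ and \eqref{eq:disp} is automatic.
We recover the bounds in the main theorem of \cite{CH} and their simultaneous
attainment. For laws in convex order, the first part of Theorem~\ref{thm:bm} is
due to Hobson and Pedersen \cite{HP}. For a deterministic start and a centred
target, the optimality of the Perkins embedding for exit from an interval appears
in \cite{CO}.
\end{rem}

\begin{exmp}
Let $\lambda=\frac12(\delta_{-1}+\delta_1)$ and
$\mu=\theta\delta_0+\frac{1-\theta}2(\delta_{-2}+\delta_2)$, with
$0\le\theta\le1$. Then $c(0)=0$, $c(\pm1)=-\theta/2$ and
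$c(\pm2)=\frac12-\theta$. For $\theta<\frac12$ the only component is $(-2,2)$,
while for $\theta\ge\frac12$ we have $0\in Z$. So the two extrema can be optimised
together exactly when $\theta=0$ or $\theta\ge\frac12$.

Condition \eqref{eq:disp} holds for any two Gaussian laws. Indeed the difference
of the densities changes sign at most twice, and when the pattern is $+,-,+$ the
function $c$ has its maximum in the middle interval.
\end{exmp}

For a Borel set $D$, let $e(D)$ be the minimum of $\Prob(K_T\not\subset D)$ over
all embeddings, and call the minimisers \emph{$D$-optimal}. Statement (ii) says
that one embedding is $D$-optimal for every $D$. Call $t$ a \emph{$D$-visit to
$A$} if $B_t\in A$ and $K_t\subset D$, and let $h_{D,A}(x)$ be the probability,
starting from $x$, that such a time exists. Theorem~\ref{thm:main} with
$f=\ind_{D^c}$ and $r=0$ gives
\[
e(D)=\mu(D^c)+\max_A\,(\mu-\lambda)(h_{D,A}).
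\]
Suppose that $D=(a,b)$ and $\emptyset\ne A\subset D$. Then $h_{D,A}$ equals $1$ on
$D\cap[\inf A,\sup A]$ and falls linearly to $0$ on the remaining parts of $D$.
When $\inf A=a$ or $\sup A=b$, this function is a bounded pointwise limit of
continuous trapezoids. By \eqref{eq:parts},
\begin{equation}\label{eq:eab}
e((a,b))=\mu((a,b)^c)+\left[\sup_{a<x\le y<b}
\left\{\frac{c(x)-c(a)}{x-a}+\frac{c(y)-c(b)}{b-y}\right\}\right]^+ .
\end{equation}
If $D=(-\infty,b)$ then $h_{D,A}=1$ on $D\cap(-\infty,\sup A]$, and it falls
linearly to $0$ on the rest of $D$. In the same way, and by reflection,
\begin{equation}\label{eq:half}
e((-\infty,b))=\mu_+(b),\qquad e((-b,\infty))=\mu_-(b).
\end{equation}

Say that $A$ \emph{certifies} the embedding $T$ for $D$ if, almost surely,
\begin{enumerate}
\item[(a)] whenever there is a $D$-visit to $A$, there is one at or after $T$;
\item[(b)] $h_{D,A}(B_T)=1$ on $\{B_T\in D,\ K_T\not\subset D\}$.
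\end{enumerate}

\begin{lem}\label{lem:cert}
If some Borel set certifies $T$ for $D$, then $T$ is $D$-optimal. Conversely,
there is a Borel subset of the support of $\mu$ which certifies every $D$-optimal
embedding.
\end{lem}

\begin{proof}
Lemma~\ref{lem:id}, with $\sigma=0$ and $\A=(\R)$, reads
\[
\Prob(K_T\not\subset D)=\mu(D^c)+(\mu-\lambda)(h_{D,A})+\delta_1+\delta_2 .
\]
Conditions (a) and (b) say precisely that $\delta_1=0$ and $\delta_2=0$. For the
converse take a maximising $A$, which by Lemma~\ref{lem:step} may be chosen in the
support of $\mu$.
\end{proof}

\begin{lem}\label{lem:cross}
If $T\le H_x$ a.s.\ for some embedding $T$, then $x\in Z$.
\end{lem}

\begin{proof}
For $y>x$ let $g(z)=(z-x)^+\wedge(y-x)$. Then $g(B_{t\wedge H_x})$ is a bounded
supermartingale, so $0\ge(\mu-\lambda)(g)=c(y)-c(x)$. The case $y<x$ is symmetric.
\end{proof}

The sufficiency of \eqref{eq:disp} will be reduced to the following case.

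\begin{lem}\label{lem:block}
Let $-\infty\le\alpha\le\beta\le\infty$. Suppose that $\lambda$ and $\mu$ are
mutually singular, that $[\alpha,\beta]$ carries $\lambda$, and that
$\mu((\alpha,\beta))=0$. Then one embedding is $D$-optimal for every Borel set
$D$.
\end{lem}

\begin{proof}
Suppose first that both laws are carried by a finite set $\Gamma$; here we do not
need singularity. Call $\Gamma\cap K_t$ the \emph{trace} at time $t$. We shall
stop only at times, including $0$, at which $B$ visits a point of $\Gamma$ for the
first time. Go through the possible traces in order of increasing cardinality. The
unstopped mass which acquires a given trace, by a first visit to one of its
endpoints $x$, is determined by the decisions already made for smaller traces.
Using independent randomisation, stop as much of this mass as is possible without
the total stopped at $x$ exceeding $\mu(\{x\})$. This defines $T$.

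If $\mu(\{x\})>0$ then $x\ge\beta$ or $x\le\alpha$, whereas
$B_0\in[\alpha,\beta]$. So at the first visit to $x$, either $x$ is always the
right end of the trace or it is always the left end. The traces which can occur at
that time therefore form a chain under inclusion, and we have treated them in that
order. Consequently:
\begin{quote}
if positive mass continues from a first visit to $x$ with trace $\Theta$, then
mass $\mu(\{x\})$ is stopped at $x$ with trace contained in $\Theta$.
\end{quote}
A path which is never stopped visits all of $\Gamma$. If such paths had positive
probability, the stopped mass would be $\mu(\Gamma)=1$, which is absurd. Hence $T$
is an embedding. Now let $D=(a,b)$ with $a,b\in\Gamma$, so that $K_t\subset D$ if
and only if the trace lies in $D$. Put
\[
A=\{x\in\Gamma\cap D:\Prob(B_T=x,\ K_T\subset D)<\mu(\{x\})\}.
\]
Then (b) is immediate. By the displayed statement there is a.s.\ no $D$-visit to
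$A$ before $T$, which gives (a). So $T$ is $D$-optimal.

In the general case let $Q$ be a countable dense set containing no atom of
$\lambda+\mu$. Choose increasing finite sets $\Gamma_n$, each containing the
finite ones among $\alpha$ and $\beta$, whose union contains $Q$. Let $p_n$ map
each real number to a nearest point of $\Gamma_n$. The images $\lambda_n$ and
$\mu_n$ of our laws under $p_n$ fall under the case just treated. Let $T_n$ be the
resulting stopping time for the Brownian motion $B^n=B+p_n(B_0)-B_0$.

Fix $a<b$ in $Q$. The trapezoids appearing in \eqref{eq:eab} are uniformly
bounded, and equicontinuous at each point other than $a$ and $b$. By dominated
convergence, the value of \eqref{eq:eab} for $(\lambda_n,\mu_n)$ tends to
$e((a,b))$. By the Baxter--Chacon theorem, along a subsequence $(B,T_n)$ converges
in law to $(B,T)$ for some stopping time $T\le\infty$. Since $B^n\to B$ uniformly,
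$(B^n,T_n)$ has the same limit. The set of pairs $(\omega,t)$ for which $\omega$
stays in $[a,b]$ up to time $t$ is closed. Therefore, for every embedding $T'$,
\begin{equation}\label{eq:lim}
\Prob(K_T\subset[a,b])\ge1-e((a,b))\ge\Prob(K_{T'}\subset(a,b)).
\end{equation}
Letting $(a,b)$ increase to $\R$ shows that $T$ is finite. Then $B^n_{T_n}\to B_T$
in law, so $T$ is an embedding.

Approximating from inside in \eqref{eq:lim} gives
$\Prob(K_T\subset D)\ge\Prob(K_{T'}\subset D)$ for all open intervals $D$.
Decreasing intersections extend this to all intervals. Since $\lambda$ and $\mu$
are singular, every embedding is a.s.\ positive and its range is a non-degenerate
interval. Such a range lies in a Borel set $D$ if and only if it lies in one of
the countably many non-degenerate connected components of $D$. Summing over these
completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bm}]
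The bounds are \eqref{eq:half}. Theorem~\ref{thm:main} with $f(x)=x$ gives an
embedding which minimises $\Prob(S_T>r)$ for every $r$. Letting $r\uparrow b$, it
also minimises $\Prob(S_T\ge b)$. The choice $f(x)=-x$ deals with $J$. This proves
the first part, and also that (ii) implies (i).

\medskip\noindent\emph{(iii) implies (ii).}
We begin by writing $\bar\lambda=\sum_I\lambda_I$ and $\bar\mu=\sum_I\mu_I$ as
sums over components. If $Z$ is empty there is just one term. Otherwise put
$u=\max c-c\ge0$, so that $u''=\mu-\lambda$ in the sense of distributions. For a
component $I=(l,r)$, the function $u_I=u\ind_I$ satisfies
\[
u_I''=(\mu-\lambda)|_I+u'(l+)\delta_l-u'(r-)\delta_r ,
\]
where a term is omitted if its endpoint is infinite. The two atoms are
non-negative, and $u_I''$ has total mass zero because $u_I'$ vanishes at
$\pm\infty$. Hence $\lambda_I=\bar\lambda|_I$ and $\mu_I=u_I''+\lambda_I$ are
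mutually singular positive measures of equal mass, carried by the closure $\bar I$.
The series $\sum_I(\mu_I-\lambda_I)$ converges in total variation, and its sum is
$u''$ because $\sum_Iu_I=u$. The measures $\sum_I\lambda_I$ and $\sum_I\mu_I$ are
mutually singular, so they equal $\bar\lambda$ and $\bar\mu$.

By \eqref{eq:disp}, each non-zero pair $(\lambda_I,\mu_I)$ satisfies the
hypotheses of Lemma~\ref{lem:block} after normalisation. Let $T_I$ be the
embedding given there. If $Z\ne\emptyset$, the function $c$ of this pair is a
positive multiple of $-u_I$, up to an additive constant. So its bound $\mu_+(b)$
vanishes for $b>r$, and its bound $\mu_-(b)$ vanishes for $-b<l$. As $T_I$ attains
these bounds, $K_{T_I}\subset\bar I$ a.s., and therefore $B_t\in I$ for all
$t<T_I$. The last statement is trivial if $Z=\emptyset$.

Define $T$ by stopping the mass $\lambda\wedge\mu$ at time zero, and using $T_I$
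for the remaining mass which starts in $I$. This embeds $\mu$. Given a Borel set
$D$, use Lemma~\ref{lem:cert} to choose $A_I\subset\bar I$ certifying $T_I$ for
$D$, and let $A=\bigcup_IA_I$. Conditions (a) and (b) are trivial on $\{T=0\}$. A
path which uses $T_I$ lies in $I$ before $T$, and $A\cap I=A_I\cap I$, so (a) for
$A$ follows from (a) for $A_I$. Condition (b) follows from
$h_{D,A}\ge h_{D,A_I}$. Thus $T$ is $D$-optimal.

\medskip\noindent\emph{(i) implies (iii).}
Let $T$ attain both bounds. Consider the sets of points which are crossed upwards
and downwards,
\[
G_+=\{x:\Prob(B_0\le x<S_T)>0\},\qquad G_-=\{x:\Prob(-J_T<x\le B_0)>0\}.
\]
The first probability is right-continuous in $x$ and the second is
left-continuous. So each point of $G_+$ has a right neighbourhood in $G_+$, and
each point of $G_-$ has a left neighbourhood in $G_-$. If $x\notin G_+\cup G_-$
then $T\le H_x$ a.s., so by Lemma~\ref{lem:cross}
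\begin{equation}\label{eq:cover}
\R\setminus Z\subset G_+\cup G_- .
\end{equation}

We claim that, almost surely,
\begin{equation}\label{eq:atmax}
B_T\in G_+\ \Longrightarrow\ B_T=S_T,\qquad
B_T\in G_-\ \Longrightarrow\ B_T=-J_T .
\end{equation}
For rational $b$, let $A$ certify $T$ for $D=(-\infty,b)$, and put
$N_b=\{h_{D,A}=1\}$. This is either empty or an interval unbounded below. By (a),
$\Prob(B_0\in N_b,\ S_T\ge b)=0$. By (b), $B_T\in N_b$ a.s.\ on
$\{B_T<b\le S_T\}$. Take a path outside the exceptional null sets for which
$x:=B_T<S_T$. For all rational $b>x$ close enough to $x$ we have $x\in N_b$, and
hence $\Prob(B_0\le x,\ S_T\ge b)=0$. Letting $b\downarrow x$ gives $x\notin G_+$.
The second implication is symmetric.

Next, for rational $q$, the set $N'_q=\{x:\Prob(B_0\le x,\ S_T>q)=0\}$ is empty or
an interval unbounded below, and so $\Prob(B_0\in N'_q,\ S_T>q)=0$. On $\{T>0\}$
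we have $B_0<q<S_T$ for some rational $q$, and it follows that $B_0\in G_+$ a.s.\
on this event. Likewise $B_0\in G_-$. On the other hand $-J_T<S_T$ on $\{T>0\}$,
so \eqref{eq:atmax} gives $B_T\notin G_+\cap G_-$ there. The laws of $B_0$ and of
$B_T$ on $\{T>0\}$ are therefore mutually singular. Their difference is
$\lambda-\mu$, so they are $\bar\lambda$ and $\bar\mu$. We have shown that
\begin{equation}\label{eq:carry}
G_+\cap G_-\text{ carries }\bar\lambda,\qquad\bar\mu(G_+\cap G_-)=0 .
\end{equation}

Finally let $I$ be a component and $x_0\in I\cap G_+$. We show that
$I\cap[x_0,\infty)\subset G_+$. If not, then $z=\inf\{x\ge x_0:x\notin G_+\}$ lies
in $I$, exceeds $x_0$, and is not in $G_+$. By \eqref{eq:cover}, $z\in G_-$. Hence
$(z-\eps,z)\subset G_+\cap G_-$ for some $\eps>0$, and by \eqref{eq:carry} there
is a.s.\ no stopping in this interval at a positive time. Fix $x\in(z-\eps,z)$.
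The event $\{B_0\le x,\ H_x<T\}$ has positive probability. Conditionally on it,
$B$ has a positive chance of going on from $x$ to $z$ before reaching $z-\eps$,
and it cannot be stopped on the way. So $\Prob(B_0<z,\ H_z\le T)>0$. Since
$z\notin G_+$, we have $T=H_z$ a.s.\ on this event. Then $B_T=z>B_0\ge-J_T$, which
contradicts \eqref{eq:atmax} because $z\in G_-$.

By symmetry, $x_0\in I\cap G_-$ implies $I\cap(-\infty,x_0]\subset G_-$. Each
point of $(\alpha_I,\beta_I)$ has positive $\bar\lambda$-mass in $I$ on both sides
of it. By the first half of \eqref{eq:carry} it therefore lies in $G_+\cap G_-$,
and the second half gives \eqref{eq:disp}.
\end{proof}

\section{Applications to diffusions}\label{sec:diff}

Let $Y$ be a regular diffusion on an interval with absorbing or inaccessible
endpoints, and let the initial and target laws be carried by the interior. Let $s$
be a scale function, let $G=(l,r)$ be the image of the interior under $s$, and let
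$\lambda$ and $\mu$ be the images of the two laws. Up to its exit from $G$, the
process $s(Y)$ is a time change of Brownian motion. As in \cite{CH}, embeddings in
$Y$ correspond to Brownian embeddings with $K_T\subset G$, which we call
\emph{confined}. One exists if and only if $e(G)=0$.

\begin{cor}
If the target can be embedded in $Y$, then Theorem~\ref{thm:bm} holds with $s(Y)$
in place of $B$. In particular, the maximum and the minimum of $Y$ can be
optimised together if and only if $\lambda$ and $\mu$ satisfy \eqref{eq:disp}.
\end{cor}

\begin{proof}
We first check that $e((l,b))=\mu_+(b)$ for $b\in G$. If $l=-\infty$ this is
\eqref{eq:half}. Otherwise $l\in Z$ by Lemma~\ref{lem:cross}, the function $c$ is
constant on $(-\infty,l]$, and $c'(l+)=0$. So the first fraction in
\eqref{eq:eab}, with $a=l$, is non-positive and tends to $0$ as $x\downarrow l$.
Also the points $y\le l$ do not increase the supremum defining $\mu_+(b)$. The
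equality follows.

Apply Theorem~\ref{thm:main} to $B$, with $f=\arctan$ on $G$ and $f=2$ elsewhere.
The resulting embedding is $G$-optimal, and hence confined. It is also
$(l,b)$-optimal for all $b\in G$, so it attains $\mu_+$. In the same way a
confined embedding attains $\mu_-$. This proves the first part of
Theorem~\ref{thm:bm} for $s(Y)$, and with it that (ii) implies (i). A confined
embedding which attains both bounds is in particular a Brownian one, so (i)
implies (iii). Finally, under (iii) the Brownian embedding in (ii) is $G$-optimal,
and so is confined.
\end{proof}

\section{$H^p$ embeddings}\label{sec:hp}

Let $p>0$. In the setting of Theorem~\ref{thm:main}, with $f\ge0$ and an
embeddable target, there is an embedding with $\E R_{T_1}^p<\infty$ if and only if
$\int_0^\infty r^{p-1}e_1(r)\,dr<\infty$. For Brownian motion and $f(x)=|x|$ such
an embedding is called an $H^p$-embedding, and the criterion takes a simple form.
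Put
\[
\Delta(z)=\max_{|x|\le z}c(x)-\min\{c(z),c(-z)\},\qquad z>0 .
\]

\begin{thm}
Let $\lambda$ and $\mu$ be any probability measures on $\R$. There is an
$H^p$-embedding of $\mu$ in Brownian motion started from $\lambda$ if and only if
both laws have finite $p$th absolute moment and
\[
\int_1^\infty z^{p-2}\Delta(z)\,dz<\infty .
\]
\end{thm}

\begin{proof}
By Theorem~\ref{thm:main}, one embedding is $(-z,z)$-optimal for all $z>0$. With
$\tau(z)=(\lambda+\mu)(\{|x|\ge z\})$, it therefore suffices to show that
\[
\max\left\{\frac{\tau(z)}2,\frac{\Delta(z)}{2z}\right\}\le e((-z,z))\le
3\tau(z/2)+\frac{4\Delta(z)}z .
\]
We use \eqref{eq:eab} with $a=-z$ and $b=z$. Note that $|c'(x)|\le\tau(|x|)$
almost everywhere. A fraction in \eqref{eq:eab} is thus at most $\tau(z/2)$ if its
denominator is at most $z/2$, and it is at most $2\Delta(z)/z$ otherwise. This
gives the upper bound.

The exit probability is at least the mass which either law places outside
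$(-z,z)$, and hence at least $\tau(z)/2$. If the maximum of $c$ over $[-z,z]$ is
attained at an interior point, take $x=y$ equal to that point. Both fractions are
then non-negative, and one is at least $\Delta(z)/2z$. If the maximum is attained
at $z$, let $x=y\uparrow z$. The first fraction tends to $\Delta(z)/2z$, and the
second to $-c'(z-)\ge-\mu([z,\infty))$, which is offset by the term
$\mu((-z,z)^c)$. The case of $-z$ is symmetric.
\end{proof}

For $\lambda=\delta_0$ we have $\Delta(z)=|c(z)-c(-z)|$. The theorem then reduces
to the Brownian criterion of \cite{CH}, and for $p=1$ to the condition of Cereteli
and Davis discussed in \cite{Perkins}.

\end{document}
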